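\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Th}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{\bf Darboux invariants for arbitrary normalization and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study expressions in the coefficients of Lax matrices which are preserved by
Darboux transformations. The known linear and bilinear invariants require a
Darboux matrix with nondegenerate normalization. We obtain two families of
invariants of every degree which are preserved by all Darboux matrices, also in
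the nonisospectral case. The second family contains a derivative with respect to
the spectral parameter, and it roughly doubles the known list of invariants
bilinear in the two Lax matrices. For isospectral polynomial $n\times n$ systems
we prove that the two families generate all polynomial invariants of degree at
most $n$, and we show that the restriction on the degree cannot be omitted.
The KdV equation, including its elementary Darboux matrix, is treated as an
application.
\end{abstract}

\noindent{\it MSC}: 37K35, 37K30, 13A50, 35Q53.

\noindent{\it Keywords}: Darboux matrix, Darboux invariants, degenerate
normalization, nonisospectral linear problems, commuting matrices, KdV equation

\section{Introduction}

A Darboux matrix produces new solutions of an integrable system by a
$\lambda$-dependent gauge transformation of its linear problem \cite{MS,ZS}.
The dressing method keeps the poles of the Lax matrices in place. A particular
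equation, however, is usually singled out by further algebraic conditions at
these poles, and one needs to know that they survive too. Cie\'sli\'nski
\cite{C95,C98,C09} found linear and bilinear conditions of this kind, the Darboux
invariants. His proofs assume that the Darboux matrix is invertible at the pole.
This excludes the elementary Darboux matrix, and with it the classical Darboux
transformation of the KdV equation. The extension to that case is posed as a
problem at the end of Section~8 of \cite{C09}.

Our first aim is to solve this problem. Theorem~\ref{main} gives two families of
traces, of arbitrary degree, which are preserved up to explicit orders by every
Darboux matrix. The first consists of traces of products of Lax matrices. In the
second, one factor is differentiated with respect to the spectral parameter.
To our knowledge the second family is new even for bilinear expressions and
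nondegenerate normalization.

Our second aim is to decide whether anything is still missing. For isospectral
polynomial $n\times n$ systems, Theorem~\ref{complete} determines all polynomial
invariants of degree at most $n$: they are generated by the two families. In
particular, it gives the full list of bilinear invariants for every $n\ge2$.

The second problem belongs to the invariant theory of jets, compare \cite{LSS}.
Two special cases are known there, in all degrees: a single matrix \cite{RT}, and
commuting matrices without jets \cite{Va06}, which corresponds to simple poles.
In both cases traces of products suffice. For several Lax matrices with higher
poles they do not.

\subsection{Lax matrices near a pole}

We consider the linear problem
\begin{equation}
 d_\nu\Psi=U_\nu\Psi ,\qquad d_\nu\lambda=L_\nu(x,\lambda)\qquad(\nu=1,\dots,m),
\end{equation}
where $U_\nu$ are $n\times n$ matrices and $d_\nu$ is the total derivative with
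respect to $x^\nu$. The isospectral case is $L_\nu=0$; for the general case see
\cite{BZM}. We assume that the $d_\nu$ commute and that
\begin{equation}\label{zc}
 [U_\mu,U_\nu]=d_\mu U_\nu-d_\nu U_\mu .
\end{equation}

Let $t$ be a local parameter at a pole, $t=1/\lambda$ or $t=\lambda-\lambda_0$.
All objects are expanded in formal Laurent series in $t$ whose coefficients are
smooth complex functions of $x$. We write $[t^k]f$ for the coefficient of $t^k$ in
$f$, and $\partial_\nu$ for the derivative acting on coefficients. Then
\begin{equation}
 d_\nu=\partial_\nu+\ell_\nu\theta,\qquad \theta=t\frac{\partial}{\partial t},
 \qquad \ell_\nu=\frac{d_\nu t}{t}=O(t^{1-N'_\nu}).
\end{equation}
For $t=1/\lambda$ the integer $N'_\nu$ is the degree of $L_\nu$. In the isospectral
case we take $N'_\nu=-\infty$. The Lax matrices have poles of order at most
$N_\nu\ge1$, and we put
\begin{equation}
 A_\nu=t^{N_\nu}U_\nu=\sum_{k\ge0}A_{\nu k}t^k .
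\end{equation}
Two integers control the results:
\begin{equation}
 \kappa_\nu=\min\{N_\nu,\,N_\nu+2-N'_\nu\},\qquad
 \sigma_\nu=\min\{N_\nu,\,N_\nu+1-N'_\nu\}.
\end{equation}
We have $\sigma_\nu\le\kappa_\nu\le\sigma_\nu+1$. In the isospectral case both are
equal to $N_\nu$.

\subsection{Darboux matrices and their normalization}

By a {\it Darboux matrix} we mean a matrix Laurent series $D$ such that
$\det D$ is a nonzero series for each $x$ and
\begin{equation}\label{DT}
 \tilde U_\nu D=d_\nu D+DU_\nu
\end{equation}
holds with matrices $\tilde U_\nu$ which again have poles of order at most $N_\nu$.
They satisfy \eqref{zc}. Every rational Darboux matrix in the usual sense has this
property at each pole. A tilde always marks a transformed quantity.

The normalization is {\it nondegenerate} if $D=T_0+O(t)$ with $\det T_0\ne0$.
Unless we say so, we do not assume this. Thus $D$ may have a pole, or $\det D$ may
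have a zero, at the pole of the Lax matrices.

\subsection{Known invariants}

For a Lax pair $U=U_1$, $V=U_2$ we also write $N=N_1$, $M=N_2$,
$u=A_1=\sum u_kt^k$ and $v=A_2=\sum v_kt^k$. According to \cite[Section~8]{C09},
a Darboux matrix with nondegenerate normalization preserves the expressions
\begin{equation}\label{fk}
 f_k=\sum_{j=0}^k\Tr(u_{k-j}v_j),\qquad 0\le k<\min\{\kappa_1,\kappa_2\},
\end{equation}
and their analogues for $\Tr u^2$ and $\Tr v^2$. It also preserves every constraint
\begin{equation}\label{lin}
 u+hv=O(t^k),\qquad k\le\min\{\kappa_1,\kappa_2\},
\end{equation}
where $h$ is a given scalar power series. For such Darboux matrices the extension
of \eqref{fk} to longer products was anticipated in \cite{C98}.

\section{Local structure at a pole}

\subsection{Factorization of the Darboux matrix}

We use the Smith normal form. Its application to meromorphic gauge transformations
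is standard for ordinary differential equations with a singular point, compare
\cite{BV,Mo}.

\begin{lem}\label{smith}
Every nonempty open set of points $x$ contains a nonempty open subset on which
\begin{equation}
 D=g\,t^\gamma h,\qquad \gamma=\diag(\gamma_1,\dots,\gamma_n),\qquad
 \gamma_1\le\dots\le\gamma_n ,
\end{equation}
where $\gamma_i$ are constant integers and $g,h$ are matrix power series invertible
at $t=0$.
\end{lem}

\begin{proof}
Let $t^{\gamma_1}$ be the lowest power which occurs in $D$ on the given set. Shrink
the set so that in one entry the coefficient of this power has no zeros. This entry
is $t^{\gamma_1}$ times an invertible power series, so it divides all other entries.
Row and column operations with power series coefficients bring $D$ to the form
$\diag(t^{\gamma_1},D')$ with $D'=O(t^{\gamma_1})$. Repeat the argument for $D'$.
\end{proof}

\subsection{Commutators of Lax matrices}

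Multiplying \eqref{zc} by $t^{N_\mu+N_\nu}$ we obtain
\begin{equation}\label{E}
 [A_\mu,A_\nu]=E_{\mu\nu}-E_{\nu\mu},\qquad
 E_{\mu\nu}=t^{N_\mu}\partial_\mu A_\nu+t^{N_\mu}\ell_\mu(\theta-N_\nu)A_\nu .
\end{equation}

\begin{lem}\label{comm}
{\rm(i)} $[A_\mu,A_\nu]=O(t^{\min\{\sigma_\mu,\sigma_\nu\}})$.

{\rm(ii)} If $\sigma_\mu<\sigma_\nu$ and $A_{\nu0}$ is upper triangular on an open
set, then $C=[t^{\sigma_\mu}][A_\mu,A_\nu]$ is strictly upper triangular on this set.
\end{lem}

\begin{proof}
Part (i) follows from $E_{\mu\nu}=O(t^{\sigma_\mu})$. In (ii) only $E_{\mu\nu}$
contributes to $C$. Hence
\[
 C=\varepsilon\,\partial_\mu A_{\nu0}-c\,A_{\nu0},
\]
where $\varepsilon\in\{0,1\}$ and $c$ is a scalar function. So $C$ is upper
triangular. If $b_i$ are the diagonal entries of $A_{\nu0}$, those of $C$ are
$y_i=\varepsilon\partial_\mu b_i-cb_i$.

The coefficient of $t^{\sigma_\mu}$ in the identity $\Tr(A_\nu^k[A_\mu,A_\nu])=0$
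gives $\sum_i b_i^ky_i=0$ for all $k\ge0$. Near each point of a dense open set, any
two functions $b_i,b_j$ are either identical or nowhere equal, and in the first
case $y_i=y_j$. The Vandermonde determinant then gives $y_i=0$. By continuity this
holds everywhere.
\end{proof}

\section{Multilinear invariants}

\subsection{Two families of traces}

A {\it word} is a product $W=A_{\nu_1}\cdots A_{\nu_d}$. We put
$\sigma_W=\min_i\sigma_{\nu_i}$ and $\kappa_W=\min_i\kappa_{\nu_i}$. For the empty
word $W=I$ these numbers are $+\infty$.

\begin{Th}\label{main}
For every Darboux matrix, every word $W$ and every $\nu$,
\begin{align}
 &\Tr\tilde W=\Tr W+O(t^{\sigma_W}),\label{first}\\
 &\Tr(\tilde W\,\theta\tilde A_\nu)=\Tr(W\,\theta A_\nu)
   +O(t^{\min\{\sigma_\nu,\,\sigma_W+1\}}).\label{second}
\end{align}
If the normalization is nondegenerate, the exponents can be replaced by $\kappa_W$
and $\min\{\kappa_\nu,\sigma_W+1\}$, respectively.
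\end{Th}

\begin{proof}
We first treat two kinds of matrices $D$ which are invertible as Laurent series with
smooth coefficients. For such $D$ put
\[
 B_\mu=D^{-1}\tilde A_\mu D=A_\mu+R_\mu,\qquad R_\mu=t^{N_\mu}D^{-1}d_\mu D,
\]
and let $W_B$ be the word $W$ formed from the $B_\mu$. Since
$\theta\tilde A_\nu=D(\theta B_\nu+[D^{-1}\theta D,B_\nu])D^{-1}$, we have
\begin{equation}\label{key}
\begin{split}
 &\Tr\tilde W=\Tr W_B,\\
 &\Tr(\tilde W\theta\tilde A_\nu)=\Tr(W_B\theta B_\nu)
   +\Tr\big((\theta D)D^{-1}[\tilde A_\nu,\tilde W]\big).
\end{split}
\end{equation}
By Lemma~\ref{comm}(i) and the Leibniz rule,
\begin{equation}\label{cw}
 [\tilde A_\nu,\tilde W]=O(t^{\min\{\sigma_\nu,\sigma_W\}}).
\end{equation}

{\it Step 1: nondegenerate normalization.}
Here $B_\mu=O(1)$ and $R_\mu=O(t^{\kappa_\mu})$. Hence $W_B-W=O(t^{\kappa_W})$, which
proves the first assertion. Next, $\theta B_\nu=O(t)$, so
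\[
 \Tr(W_B\theta B_\nu)-\Tr(W\theta A_\nu)=O(t^{\kappa_W+1})+O(t^{\kappa_\nu}).
\]
Since $(\theta D)D^{-1}=O(t)$, the last term of \eqref{key} is
$O(t^{\min\{\sigma_\nu,\sigma_W\}+1})$. The inequalities $\sigma_\nu+1\ge\kappa_\nu$
and $\kappa_W\ge\sigma_W$ now give the second assertion.

\smallskip
In the remaining steps we discard the equations whose indices do not occur in the
formula being proved. We may assume $\sigma_\mu\ge1$ for all the others, because
otherwise the formula is trivial.

{\it Step 2: $D=t^\gamma$, and all $\tilde A_{\mu0}$ are upper triangular.}
Now $R_\mu=t^{N_\mu}\ell_\mu\gamma=O(t^{\sigma_\mu})$. This proves \eqref{first}, and
as in Step~1 the term $\Tr(W_B\theta B_\nu)$ differs from $\Tr(W\theta A_\nu)$ by
$O(t^{\sigma_W+1})+O(t^{\sigma_\nu})$. The last term of \eqref{key} is
$\Tr(\gamma[\tilde A_\nu,\tilde W])$. If $\sigma_\nu\le\sigma_W$, the estimate
\eqref{cw} is sufficient.

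Let $\sigma_\nu>\sigma_W$. The commutator $[\tilde A_\nu,\tilde W]$ is a sum of terms
$\tilde W'[\tilde A_\nu,\tilde A_\mu]\tilde W''$, with words $W',W''$. Only terms with
$\sigma_\mu=\sigma_W$ contribute to the coefficient of $t^{\sigma_W}$. By
Lemma~\ref{comm}(ii) each contribution is a product of upper triangular matrices,
one of them strictly upper triangular. As $\gamma$ is diagonal,
$\Tr(\gamma[\tilde A_\nu,\tilde W])=O(t^{\sigma_W+1})$. This proves \eqref{second}.

{\it Step 3: the general case.}
The coefficients in \eqref{first} and \eqref{second} are continuous in $x$. It is
therefore enough to prove these formulas on a dense set, and we may shrink the
domain finitely many times. Write $D=gt^\gamma h$ as in Lemma~\ref{smith}. Let $U'$
be the transform of $U$ by $h$, and $U''$ the transform of $\tilde U$ by $g^{-1}$.
Both have poles of order at most $N_\mu$, since $\kappa_\mu\ge1$. The matrix
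$t^\gamma$ transforms $U'$ into $U''$.

The series $t^{-\gamma}A''_\mu t^\gamma=A'_\mu+O(t^{\sigma_\mu})$ has no pole. Hence
the entry $(i,j)$ of $A''_{\mu0}$ vanishes if $\gamma_j<\gamma_i$. In other words,
the $A''_{\mu0}$ are block upper triangular, with blocks given by equal $\gamma_i$.
They commute by Lemma~\ref{comm}(i), so their diagonal blocks commute as well.

On a smaller open set there is a smooth block diagonal matrix $S(x)$ which makes all
$SA''_{\mu0}S^{-1}$ upper triangular. Indeed, the usual inductive construction of
common eigenvectors is smooth wherever the multiplicities and ranks occurring in it
are constant. Since $S$ commutes with $t^\gamma$, we can replace $g,h$ by
$gS^{-1},Sh$. Then Step~2 applies to $t^\gamma$, and Step~1 applies to $h$ and $g$.
\end{proof}

For words of length two and nondegenerate normalization, \eqref{first} gives back
\eqref{fk} and its analogues. The simplest invariant of the second family occurs for
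an isospectral pair with $N=1$, $M\ge2$. It is $\Tr(u_0v_1)$. Note that
$f_1=\Tr(u_0v_1)+\Tr(u_1v_0)$ is not an invariant in this case, because a gauge
transformation can change $u_1$ arbitrarily at a given point.

\begin{rem}
In the isospectral case both exponents are optimal for every nonempty word. Take for
$U_\mu$ scalar polynomials in $\lambda$ with constant positive coefficients, and
$D=\exp(x^1+\dots+x^m)$. Then $\tilde A_\mu=A_\mu+t^{N_\mu}I$, and the first
coefficient not covered by the theorem strictly increases.
\end{rem}

\begin{rem}
The loss of one order for degenerate normalization does occur. Let $m=1$, and let $L$
be a polynomial of degree $N'$, $2\le N'\le N$, with leading coefficient $a$. Take a
diagonal $U$ and $D=\diag(\lambda-\lambda_1,1,\dots,1)$, where
$\partial_1\lambda_1=L(x,\lambda_1)$. The first entry of $U$ increases by the
polynomial $(L(\lambda)-L(\lambda_1))/(\lambda-\lambda_1)$. So $\Tr u^d$ changes by
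$d\,a\,(u_0)_{11}^{d-1}t^{\sigma_1}+\dots$, and $\sigma_1=\kappa_1-1$.
\end{rem}

\subsection{Linear constraints}

Unlike traces, the constraints \eqref{lin} can be destroyed by an elementary Darboux
matrix. Let $E_{21}$ be the $2\times2$ matrix unit, $U=\lambda I+E_{21}$,
$V=\lambda I$ and $D=\diag(1,\lambda)$. Then $\tilde U=\lambda(I+E_{21})$ and
$\tilde V=V$, so $u_0=v_0$ but $\tilde u_0\ne\tilde v_0$. This cannot happen if the
spectrum is simple.

\begin{prop}\label{simple}
Let $\sigma_1\ge1$, and suppose that $A_{10}$ has $n$ distinct eigenvalues at a point
$x$. Put $\tau_\nu=\min\{\sigma_1,\sigma_\nu\}$. For every Darboux matrix there is
$G\in GL_n(\C[[t]])$ such that, at this point,
\begin{equation}
 \tilde A_\nu=GA_\nu G^{-1}+O(t^{\tau_\nu})\qquad(\nu=1,\dots,m).
\end{equation}
In particular, \eqref{lin} is preserved there for $k\le\min\{\sigma_1,\sigma_2\}$.
\end{prop}

\begin{proof}
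By \eqref{first} the characteristic polynomials of $A_1$ and $\tilde A_1$ agree
modulo $t^{\sigma_1}$. Their roots are simple at $t=0$. By Hensel's lemma both
matrices are diagonalizable over $\C[[t]]$, with the same eigenvalues modulo
$t^{\sigma_1}$. In the respective eigenbases $A_\nu$ and $\tilde A_\nu$ are diagonal
modulo $t^{\tau_\nu}$, by Lemma~\ref{comm}(i). Their diagonal entries are recovered
from $\Tr(A_1^jA_\nu)$, $0\le j<n$, by inverting a Vandermonde matrix which is
invertible at $t=0$. These traces are preserved modulo $t^{\tau_\nu}$.
\end{proof}

\section{Completeness of the invariants}

In this section the system is isospectral and polynomial in $\lambda=1/t$. Its value
at a point $x$ belongs to the space $\X$ of tuples $A=(A_1,\dots,A_m)$ of matrix
polynomials in $t$ with $\deg A_\nu\le N_\nu$.

A function $P$ on $\X$ is an {\it invariant} if $P(\tilde A(x))=P(A(x))$ whenever a
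rational Darboux matrix with nondegenerate normalization transforms one polynomial
system into another near $x$. We deliberately ask for invariance under this smaller
class only. It will turn out that, in degrees up to $n$, invariance under all Darboux
matrices follows.

\subsection{Darboux transformations at one point}

Let $\X_0$ be the set of all $A\in\X$ such that
\begin{equation}\label{X0}
 A_\nu=GZ_\nu G^{-1}+O(t^{N_\nu})\qquad(\nu=1,\dots,m)
\end{equation}
for some $G\in GL_n(\C[[t]])$ and some tuple $Z\in\X$ of diagonal matrices.

\begin{lem}\label{point}
If $P$ is an invariant and \eqref{X0} holds, then $P(A)=P(Z)$.
\end{lem}

\begin{proof}
We use the binary Darboux matrix of \cite{ZS}, see \cite[Proposition~2.2]{C09}. Given
a polynomial system near $x_0$, normalize its wave function by $\Psi(x_0,\lambda)=I$.
Let $\omega\neq0$ be a number and $\Pi$ a constant projector. Define a projector
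$\Pi(x)$ near $x_0$ by
\[
 \ker\Pi(x)=\Psi(x,0)\ker\Pi,\qquad
 \operatorname{im}\Pi(x)=\Psi(x,\omega)\operatorname{im}\Pi .
\]
Then $I-\omega t\,\Pi(x)$ transforms the system into a polynomial one with the same
bounds on the degrees. Its value at $x_0$ is $I-\omega t\Pi$.

Start from the constant system $U_\nu=\lambda^{N_\nu}Z_\nu$ and iterate. Every finite
product of constant invertible matrices and factors $I-\omega t\Pi$ occurs as
$D(x_0)$. The product of these factors over all roots of $\omega^k=c$ is
$I-ct^k\Pi$, and projectors span all matrices. By induction on $k$ we can therefore
make $D(x_0)$ agree with $G$ to any prescribed order. Then
$\tilde A_\nu(x_0)=A_\nu+O(t^{N_\nu})$.

Finally, a $\lambda$-independent Darboux matrix $T(x)$ with $T(x_0)=I$ adds the
arbitrary matrix $\partial_\nu T(x_0)$ to the coefficient of $t^{N_\nu}$. Thus we
reach $A$.
\end{proof}

Lax systems do not fill $\X$, since their matrices commute up to a certain order. We
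shall therefore compare polynomials on $\X_0$, or equivalently on its closure.

\begin{rem}\label{closure}
Let $N_1$ be the largest degree. The closure of $\X_0$ contains the value of any Lax
system at any point where $A_{10}$ has a cyclic vector. Indeed, this vector is cyclic
for $A_1$ over $\C[t]/(t^{N_\nu})$. By Lemma~\ref{comm}(i), modulo $t^{N_\nu}$ each
$A_\nu$ is then a polynomial in $t$ and $A_1$, compare \cite{SS}. Keep these
polynomials and perturb $A_1$ so that $A_{10}$ gets distinct eigenvalues. The
perturbed tuples lie in $\X_0$.
\end{rem}

For a nonzero multi-index $\alpha$ put $A^\alpha=A_1^{\alpha_1}\cdots A_m^{\alpha_m}$
and $N(\alpha)=\min\{N_\mu:\alpha_\mu>0\}$. Unit multi-indices are denoted by $1_\nu$.
By Theorem~\ref{main} every Darboux matrix preserves the polynomials
\begin{equation}\label{gens}
\begin{split}
 &I_\alpha=[t^0]\Tr A^\alpha,\\
 &J_{\alpha\nu k}=[t^k]\Tr(A^{\alpha-1_\nu}\theta A_\nu),\qquad
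 \alpha_\nu>0,\quad 1\le k\le\min\{N_\nu-1,\,N(\alpha)\}.
\end{split}
\end{equation}
They have degree $|\alpha|$. On $\X_0$ the other invariant coefficients of
$\Tr A^\alpha$ are linear combinations of the $J_{\alpha\nu k}$, by the Leibniz rule.

\subsection{A condition on the second differential}

Let $z=(z_1,\dots,z_m)\in\C[[t]]^m$. Denote by $\mathcal F$ the space of polynomials
without constant term in the coefficients $z_{\nu k}$, $k<N_\nu$. Let
$\mathcal E\subset\mathcal F$ be spanned by the scalar versions of \eqref{gens},
\begin{equation}\label{symb}
 [t^0]z^\alpha,\qquad [t^k]\,z^{\alpha-1_\nu}\theta z_\nu ,
\end{equation}
with the same ranges of indices. These polynomials are linearly independent, as one
sees from the monomials $z_{\nu k}\,[t^0]z^{\alpha-1_\nu}$. They include a basis of the
linear elements of $\mathcal F$.

For $F\in\mathcal F$ let $F''_c$ be its second differential at $c\in\C[[t]]^m$. For
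$\xi\in\C[[t]]^m$ and $\varphi,\psi\in\C[[t]]$ define
\begin{equation}
 \delta F(c,\xi,\varphi,\psi)=F''_c(\varphi\xi,\psi\xi)-F''_c(\xi,\varphi\psi\xi).
\end{equation}

\begin{lem}\label{hess}
$\delta F=0$ if and only if $F\in\mathcal E$.
\end{lem}

\begin{proof}
Let $f$ be a monomial in $z_1,\dots,z_m$. The second differential of $f(z)$ on the
pair $(\varphi\xi,\psi\xi)$ is $\varphi\psi f''_c(\xi,\xi)$. That of
$f(z)\theta z_\nu$ is
\[
 \varphi\psi\,f''_c(\xi,\xi)\,\theta c_\nu
 +f'_c(\xi)\big(2\varphi\psi\,\theta\xi_\nu+\xi_\nu\,\theta(\varphi\psi)\big).
\]
Both depend on $\varphi,\psi$ only through $\varphi\psi$. Hence $\delta$ vanishes on
$\mathcal E$.

Conversely, let $\delta F=0$. We may assume that $F$ is homogeneous of degree
$d\ge2$. Let $H$ be the symmetric $d$-linear form with $F(z)=H(z,\dots,z)$. Fix
$\nu_1,\dots,\nu_d$ and put
\[
 \beta(k)=H(t^{k_1}e_{\nu_1},\dots,t^{k_d}e_{\nu_d}),\qquad k\in\mathbb Z_{\ge0}^d ,
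\]
where $e_\nu$ is the standard basis of $\C^m$. Take $\varphi=\psi=t$ in $\delta F=0$
and polarize in $c$ and $\xi$. The result is
\begin{equation}\label{beta}
 2\beta(k+1_i+1_j)=\beta(k+2\cdot1_i)+\beta(k+2\cdot1_j)\qquad\text{for all }i,j,k .
\end{equation}

Fix $K\ge1$. By \eqref{beta} the difference $\beta(k+1_i+1_j)-\beta(k+1_1+1_j)$ does
not depend on $j$. So the function $k'\mapsto\beta(k'+1_i)-\beta(k'+1_1)$ on the set
$|k'|=K-1$ is unchanged when one unit is moved between two coordinates of $k'$. Such
moves connect this set, so the function is a constant. It follows that $\beta$ is
affine on the set $|k|=K$. Absorbing the constant term, we have
$\beta(k)=\sum_ib_ik_i$ there.

The contribution of these $k$ to $F$ is therefore
\[
 \sum_{i=1}^d b_i\,[t^K]\Big(\theta z_{\nu_i}\prod_{j\ne i}z_{\nu_j}\Big).
\]
It remains to check the range of $K$. We know that $\beta(k)=0$ as soon as
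$k_j\ge N_{\nu_j}$ for some $j$. If $K\ge N_{\nu_i}$, then $Kb_i=\beta(K\cdot1_i)=0$.
If $K>N_{\nu_j}$ for some $j\ne i$, then $b_j=0$ for the same reason, and
$b_i=\beta((K-1)1_j+1_i)=0$. Thus only terms of the form \eqref{symb} remain. The term
$k=0$ is a multiple of some $[t^0]z^\alpha$.
\end{proof}

\subsection{Invariants of degree at most $n$}

We recall a classical fact on multisymmetric functions, see \cite{Va05}. Choose a
homogeneous basis of $\mathcal F$. For each of its elements $F$ put
$s_F=\sum_{i=1}^rF(z^i)$, and give $s_F$ the degree of $F$.

\begin{quote}
$(*)$ A polynomial of degree at most $r$ in the coefficients $z^i_{\nu k}$,
$k<N_\nu$, which is symmetric in the $r$ points $z^1,\dots,z^r$, can be written in
exactly one way as a polynomial of degree at most $r$ in the $s_F$.
\end{quote}

\noindent(For the monomial basis, products of the $s_F$ are related to monomial
symmetric functions by a triangular matrix, and at most $r$ factors occur.)

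\begin{Th}\label{complete}
Every polynomial invariant of degree at most $n$ coincides on the closure of $\X_0$
with a polynomial of degree at most $n$ in the invariants \eqref{gens}, where
$I_\alpha$ and $J_{\alpha\nu k}$ are counted with degree $|\alpha|$. This polynomial is
unique, and it is preserved by Darboux matrices with arbitrary normalization.
\end{Th}

\begin{proof}
Let $p(z^1,\dots,z^n)$ be the restriction of the invariant $P$ to the diagonal tuples
$Z_\nu=\diag(z^1_\nu,\dots,z^n_\nu)$. By Lemma~\ref{point}, $p$ is symmetric and
involves only coefficients with $k<N_\nu$. Extend the basis \eqref{symb} of
$\mathcal E$ to a basis of $\mathcal F$ by a set $\mathcal B$ of homogeneous
polynomials. They have degree at least two. By $(*)$ we can write $p=\Phi(s_F)$. We
shall prove that $\Phi_F=\partial\Phi/\partial s_F$ vanishes for all $F\in\mathcal B$.
For $n=1$ this is clear, so let $n\ge2$.

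The idea is to let two eigenvalues collide. For $a\in\C[[t]]$ consider the tuple
\[
 A_\nu=\begin{pmatrix}c_\nu&\xi_\nu\\ a\,\xi_\nu&c_\nu\end{pmatrix}
 \oplus\diag(z^3_\nu,\dots,z^n_\nu),
\]
truncated modulo $t^{N_\nu}$. Then $P(A)$ is a polynomial in the coefficients of
$a,c,\xi,z^3,\dots,z^n$. If $a=\varphi^2$ and $\varphi(0)\ne0$, the matrix
$\left(\begin{smallmatrix}1&1\\ \varphi&-\varphi\end{smallmatrix}\right)$ diagonalizes
all the $2\times2$ blocks. By Lemma~\ref{point},
\[
 P(A)=p(c+\varphi\xi,\ c-\varphi\xi,\ z^3,\dots,z^n).
\]
By continuity this holds for all $\varphi$.

We extract the part quadratic in $\xi$. Since
$F(c+\eta)+F(c-\eta)=2F(c)+F''_c(\eta,\eta)+O(\eta^4)$, we get
\begin{equation}\label{quad}
 \sum_F\Phi_F(c,c,z^3,\dots,z^n)\,F''_c(\varphi\xi,\varphi\xi)=Q(\varphi^2).
\end{equation}
Here $Q(a)$ is a polynomial in the coefficients of $a$, which also depends on
$c,\xi,z^3,\dots,z^n$. The left-hand side is quadratic in $\varphi$, and every $a$
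with $a(0)\neq0$ is a square. So $Q$ is homogeneous of degree one in $a$, that is,
linear.

Polarizing \eqref{quad} in $\varphi$ we obtain
$\sum_F\Phi_FF''_c(\varphi\xi,\psi\xi)=Q(\varphi\psi)$. Subtract the same identity
written for the pair $(1,\varphi\psi)$. By Lemma~\ref{hess} the terms from
$\mathcal E$ cancel, and
\begin{equation}\label{obs}
 \sum_{F\in\mathcal B}\Phi_F(c,c,z^3,\dots,z^n)\,\delta F(c,\xi,\varphi,\psi)=0 .
\end{equation}

Suppose that $\Phi_F\ne0$ for some $F\in\mathcal B$, and let $d$ be the least degree
of such an $F$. Each $\delta F$ is homogeneous of degree $\deg F-2$ in $c$. The part
of \eqref{obs} of degree $d-2$ in $c$ is therefore
\[
 \sum_{F\in\mathcal B,\ \deg F=d}\Phi_F(0,0,z^3,\dots,z^n)\,
 \delta F(c,\xi,\varphi,\psi)=0 .
\]
By Lemma~\ref{hess} the functions $\delta F$, $F\in\mathcal B$, are linearly
independent. Hence $\Phi_F(0,0,z^3,\dots,z^n)=0$ for all $F\in\mathcal B$ of degree
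$d$. But $\Phi_F$ has degree at most $n-d\le n-2$. By $(*)$ for $r=n-2$ we conclude
that $\Phi_F=0$ (for $n=2$ it is simply a constant). This is a contradiction.

Thus $\Phi$ involves only the $s_F$ with $F$ from \eqref{symb}. These are the
restrictions of \eqref{gens} to diagonal tuples. The difference $P-\Phi(I,J)$ is an
invariant which vanishes on diagonal tuples, so it vanishes on $\X_0$ by
Lemma~\ref{point}. Uniqueness follows from $(*)$, and the last assertion from
Theorem~\ref{main}.
\end{proof}

Taking $\alpha=(1,1)$ we obtain the full list of bilinear invariants.

\begin{cor}
Let $n\ge2$, and let $U,V$ have degrees $N\le M$. On $\X_0$, the invariants which are
linear in $U$ and linear in $V$ have the following basis: the products
$\Tr u_i\Tr v_j$ with $i<N$, $j<M$, the expressions $f_0,\dots,f_{N-1}$ of
\eqref{fk}, and
\begin{equation}
 g_k=\sum_{j=1}^k j\,\Tr(u_{k-j}v_j),\qquad 1\le k\le\min\{N,\,M-1\}.
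\end{equation}
\end{cor}

\begin{proof}
The generators with $\alpha=(1,1)$ are $f_0$, the $g_k$, and $kf_k-g_k$ for
$1\le k<N$. The other bilinear terms are products of two linear generators.
\end{proof}

For traceless pairs the $N$ known invariants \eqref{fk} are thus supplemented by $N$
new ones if $N<M$, and by $N-1$ new ones if $N=M$.

\subsection{Higher degrees}

Where the spectrum is simple, there is nothing new in any degree.

\begin{prop}
Let $N_1$ be the largest degree. On values of Lax systems for which $A_{10}$ has
distinct eigenvalues, every invariant, polynomial or not, is a function of
$[t^k]\Tr(A_1^jA_\nu)$, where $0\le j<n$, $0\le k<N_\nu$ and $1\le\nu\le m$.
\end{prop}

\begin{proof}
The proof of Proposition~\ref{simple} shows that such a value satisfies \eqref{X0}.
It also shows that these traces determine the $Z_\nu$ modulo $t^{N_\nu}$, up to a
common permutation of the entries. Apply Lemma~\ref{point}.
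\end{proof}

This function need not be a polynomial, and the bound on the degree in
Theorem~\ref{complete} cannot be omitted. A similar effect for invariants of jets of
vectors is described in \cite{LSS}.

\begin{prop}\label{exotic}
Let $n=N=M=2$. Replace all coefficients by their traceless parts and write
$a\cdot b=\Tr(ab)$. Then
\begin{equation}
 P=(u_0\cdot u_1)(u_1\cdot v_1)-(u_1\cdot v_0)(u_1\cdot u_1)
\end{equation}
is an invariant, and on $\X_0$ it is not a polynomial in \eqref{gens}.
\end{prop}

\begin{proof}
By Lemma~\ref{comm}(i), $[u_0,v_0]=0$ and $[u_0,v_1]+[u_1,v_0]=0$. For traceless
$2\times2$ matrices this means $u_0=aS$, $v_0=bS$ and $av_1-bu_1=cS$, with scalars
$a,b,c$ and a matrix $S\ne0$. Hence $P=c\,(S\cdot u_1)^2$.

Up to a simultaneous conjugation, a Darboux matrix with nondegenerate normalization
keeps $u_0,v_0$ and adds $[X,u_0]$ to $u_1$ and $[X,v_0]$ to $v_1$, for some $X$. This
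changes neither $c$ nor $S\cdot u_1$.

For $u=\diag(y,-y)$ and $v=\diag(w,-w)$ we get $P=4y_1^2(y_0w_1-y_1w_0)$. This has
degree four, and it is cubic in $(y_1,w_1)$. On such pairs each nonzero generator has
degree at least two and is at most linear in $(y_1,w_1)$. So a product of generators
of degree four is at most quadratic in $(y_1,w_1)$.
\end{proof}

\section{Nilpotent leading coefficients}

\subsection{Weighted degrees}

If the leading coefficients are nilpotent, more coefficients of the traces may be
preserved. For the KdV equation and nondegenerate normalization this was found in
\cite[Section~8.4]{C09} by a separate computation. We can deduce it in general,
because Theorem~\ref{main} allows singular gauge transformations.

Let $t=1/\lambda$, and let $\deg$ denote the highest power of $\lambda$ in a series.
For a rational diagonal matrix $w=\diag(w_1,\dots,w_n)$ put
$\deg_wX=\max_{i,j}(\deg X_{ij}+w_i-w_j)$. Let $\eta_\nu=\max\{0,N'_\nu-1\}$.

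\begin{prop}\label{weights}
Let $\tilde U$ be obtained from $U$ by any Darboux matrix. Suppose that
$\deg_wU_\nu\le\rho_\nu$ and $\deg_{\tilde w}\tilde U_\nu\le\rho_\nu$ for some
$w,\tilde w$ and rational numbers $\rho_\nu>\eta_\nu$. Then
\begin{equation}
 \deg\Tr\big(\tilde U_{\nu_1}\cdots\tilde U_{\nu_d}-U_{\nu_1}\cdots U_{\nu_d}\big)
 \le\sum_i\rho_{\nu_i}-\min_i(\rho_{\nu_i}-\eta_{\nu_i}).
\end{equation}
\end{prop}

\begin{proof}
Let $r$ be a common denominator of $w,\tilde w,\rho_\nu$, and use the local parameter
$s=t^{1/r}$. The gauge transformation by $\lambda^w$ turns $U_\nu$ into
$\lambda^wU_\nu\lambda^{-w}-\ell_\nu w$. This has a pole of order at most $r\rho_\nu$
in $s$. Transform $\tilde U_\nu$ by $\lambda^{\tilde w}$ in the same way. The two new
systems are related by $\lambda^{\tilde w}D\lambda^{-w}$.

Since $d_\nu s/s=\ell_\nu/r$, the number $\sigma_\nu$ for the new systems is
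$r(\rho_\nu-\eta_\nu)$. So \eqref{first} gives the stated bound for them. The terms
$\ell_\nu w$ and $\ell_\nu\tilde w$ have degree at most $\eta_\nu$, and removing them
changes the traces only within the same bound.
\end{proof}

\subsection{The KdV Lax pair}

We write $x=x^1$ and consider the isospectral pair
\begin{equation}\label{kdv}
 U=\begin{pmatrix}0&1\\ q-\lambda&0\end{pmatrix},\qquad
 V=\begin{pmatrix}-q_x&4\lambda+2q\\
 -4\lambda^2+2q\lambda+2q^2-q_{xx}&q_x\end{pmatrix}.
\end{equation}
The next statement covers elementary, binary and multiple Darboux matrices at once. Its
proof does not use their form.

\begin{prop}
Let a Darboux matrix whose determinant depends only on $\lambda$ transform \eqref{kdv}
into polynomials in $\lambda$ of degrees at most $1$ and $2$. Then, near every point, a
$\lambda$-independent $SL(2,\C)$ gauge transformation brings $\tilde U,\tilde V$ to the
form \eqref{kdv} with a new function $\tilde q$.
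\end{prop}

\begin{proof}
The matrices $\tilde U,\tilde V$ are traceless, by the assumption on $\det D$. Each
gauge transformation below is absorbed into $D$. Theorem~\ref{main} gives
\[
 \Tr\tilde u_0^2=0,\qquad \Tr(\tilde u_0\tilde v_1)=\Tr(u_0v_1)=-4 .
\]
So $\tilde u_0$ is nilpotent and nowhere zero, and locally we can make it equal to
$-E_{21}$. The matrix $\tilde v_0$ commutes with it and is therefore a multiple of
$E_{21}$. Hence both pairs satisfy the assumptions of Proposition~\ref{weights} with
$w=\tilde w=\diag(\frac12,0)$, $\rho_1=\frac12$ and $\rho_2=\frac32$.

That proposition gives $\Tr\tilde U^2=-2\lambda+O(1)$, which means $\tilde U_{12}=1$.
The gauge transformation by $I+\tilde U_{11}E_{21}$ removes the diagonal and keeps
$\tilde u_0$. Now $\tilde U$ has the form \eqref{kdv}. Equation \eqref{zc} expresses
$\tilde V$ through its upper right entry $b=b_1\lambda+b_0$:
\[
 \tilde V=\begin{pmatrix}-\frac12b_x&b\\[0.5ex]
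 (\tilde q-\lambda)b-\frac12b_{xx}&\frac12b_x\end{pmatrix}.
\]
From $\Tr(\tilde u_0\tilde v_1)=-4$ we get $b_1=4$. Therefore
\[
 \Tr\tilde V^2=-32\lambda^3+16(2\tilde q-b_0)\lambda^2+O(\lambda).
\]
The coefficient of $\lambda^2$ in $\Tr V^2$ is zero, and
$\deg\Tr(\tilde V^2-V^2)\le\frac32$ by Proposition~\ref{weights}. Thus
$b_0=2\tilde q$.
\end{proof}

\section{Concluding remarks}

The trace invariants do not depend on the normalization of the Darboux matrix, except
for a loss of at most one order in the nonisospectral case. Linear constraints behave
differently: in general they need an extra assumption, such as a simple spectrum.

The classification has two limits. It concerns isospectral polynomial systems, and it
identifies polynomials which agree on $\X_0$ (see Remark~\ref{closure}). Moreover,
Proposition~\ref{exotic} shows that further generators can appear above degree $n$.
We have not determined them.

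Theorem~\ref{main} also applies to semi-discrete systems. The matrix which shifts the
lattice variable is a Darboux matrix for the continuous part of the linear problem,
often with degenerate normalization. Provided that the bounds $N_\nu$ and the functions
$L_\nu$ are the same at all sites, the invariant coefficients in \eqref{first} and
\eqref{second} are therefore constant along the lattice. The fully discrete problem
raised in \cite{C09} is not addressed here.

\end{document}
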